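\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Du}{\mathcal{D}}
\newcommand{\debar}{\overline{\partial}}

\title{\bf A classification of slice theories of regularity\\ in one hypercomplex variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

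\begin{document}
\maketitle

\begin{abstract}
Fueter-regular, monogenic, slice-regular and, more generally, $T$-regular functions are defined by imposing a Cauchy--Riemann equation on each member of a family of subspaces, called slices. This work determines all families of slices whose slice-preserving regular polynomials have the maximal order of growth. They are exactly the families of normal spaces of compact isoparametric submanifolds. Each of them carries a finite reflection group, and $T$-regularity is the case when this group is abelian. The other cases are new function theories, attached to symmetric spaces and to Clifford systems. None of them occurs over the quaternions and exactly three occur over the octonions. For all these theories, over any alternative $*$-algebra, we prove a Representation Formula, real analyticity, a Cauchy Formula, series expansions, an Identity Principle and a Maximum Modulus Principle.
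\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Holomorphy has more than one counterpart in higher dimensions. Over the quaternions, Fueter~\cite{fueter} imposed one Cauchy--Riemann equation in all four real variables, while Gentili and Struppa~\cite{gs} imposed the complex equation on each plane through the real axis. Over Clifford algebras, the same two choices lead to monogenic functions~\cite{bds} and to slice-monogenic functions~\cite{css}. Ghiloni and Perotti~\cite{gp} carried slice-regularity over to alternative $*$-algebras. Intermediate choices were found only recently: the generalized partial-slice monogenic functions of Xu and Sabadini~\cite{xs}, and the $T$-regular functions of Ghiloni and Stoppato~\cite{notion,unified}, which bring all these classes into one theory. Binosi and Perotti~\cite{bp}, building on~\cite{bdl}, reached the same classes through Dunkl operators. They counted three inequivalent ones over the quaternions and fifteen over the octonions.

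In each of these theories, the space of the variable is covered by subspaces through the real axis, and a function is regular when it is monogenic on each of them. So far, the subspaces have been chosen by splitting the imaginary units into blocks and taking one line in each block. It is natural to ask whether the unification in~\cite{unified} is final, that is, which families of subspaces support a function theory.

The present work answers this question under a single requirement, which we call \emph{richness}. On a slice of dimension $r+1$, the harmonic polynomials of degree at most $k$ form a space of dimension comparable to $k^r$. We ask that those which are potentials of global slice-preserving regular polynomials form a space whose dimension is not $O(k^{r-1})$. We assume neither symmetry nor smoothness of the family, and nothing on how its members intersect. Our main result, Theorem~\ref{thm:main}, states that \emph{a family is rich if, and only if, it consists of the normal spaces of a compact isoparametric submanifold}. Since these submanifolds are classified, we obtain a complete list, of which the $T$-regular theories are a proper part. Our second result, Theorem~\ref{thm:representation}, is a Representation Formula for every theory in the list, in which a finite reflection group replaces the sign changes of~\cite{unified}. It holds for all regular functions, slice-preserving or not, and it does not require associativity.

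Isoparametric submanifolds have long been described through polynomials that are constant on them~\cite{terng85}. More generally, Mendes and Radeschi~\cite{mr} recover singular foliations of spheres from polynomial algebras preserved by the ambient Laplacian. Here we are given only the slices and a linear space of polynomials. The submanifolds, their orthogonality to the slices and the reflection group must all be deduced from a dimension count.

Section~\ref{sec:slicings} defines slicings, regular functions and richness.

Section~\ref{sec:iso} recalls what we need about isoparametric submanifolds and shows that they give rich slicings.

Section~\ref{sec:classification} proves the converse. Subsection~\ref{sub:matrix} encodes the first-order variation of a slice in a matrix of linear forms. Subsection~\ref{sub:hyperplanes} diagonalizes this matrix, and Subsection~\ref{sub:list} completes the classification.

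Section~\ref{sec:theory} develops the function theories. Subsection~\ref{sub:stem} constructs stem functions, Subsection~\ref{sub:representation} proves the Representation Formula, and Subsection~\ref{sub:analytic} draws its consequences.

The Appendix contains the proofs of two lemmas on polynomials.

\section{Slicings and regular functions}\label{sec:slicings}

\subsection{Hypercomplex subspaces and monogenic functions}

\begin{assumption}
$A$ is a finite-dimensional alternative real $*$-algebra and $V$ is a hypercomplex subspace of $A$, in the sense of~\cite{perotti,unified}. Thus $V=\rr\oplus E$ is an orthogonal sum of Euclidean spaces, with $x^c=-x$ and $x^2=-\Vert x\Vert^2$ for all $x\in E$. We set $n:=\dim E$ and denote the real coordinate by $x_0$.
\end{assumption}

Alternativity gives $x(xb)=-\Vert x\Vert^2b$ for $x\in E$ and $b\in A$. Hence left multiplications make $A$ a module over the Clifford algebra $C\ell(E)$. All products are to be read in this module, so that $xyb$ means $x(yb)$. We write $\partial_w$ for the derivative in the direction $w$, and we extend scalar products bilinearly to complexifications.

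Let $\Sigma\subseteq E$ have an orthonormal basis $e_1,\ldots,e_r$. A $C^1$ function $\phi$ from a domain in $M=\rr\oplus\Sigma$ to a finite-dimensional $C\ell(\Sigma)$-module is \emph{monogenic} if
\[\debar_M\phi:=\partial_{x_0}\phi+\sum_{i=1}^re_i\,\partial_{e_i}\phi=0\,.\]
Every such module is a direct summand of a free one, so the classical theory~\cite{bds} applies. In particular, $\phi$ is harmonic, and $\phi\equiv0$ if $\phi$ vanishes on a nonempty open piece of a hyperplane. If $\phi$ is monogenic near the closure of a bounded $C^1$ domain $G$ with outer normal $\nu$, then
\begin{equation}\label{eq:cauchy}
\phi(x)=\int_{\partial G}K(y-x)\,\nu(y)\,\phi(y)\,d\sigma_y\quad(x\in G),\qquad K(y):=\frac{y^c}{\sigma_r\Vert y\Vert^{r+1}}\,,
\end{equation}
where $\sigma_r$ is the volume of the unit $r$-sphere.

\subsection{Slicings}

\begin{definition}
A \emph{slicing} of rank $r\geq1$ is a set $\Sl$ of $r$-dimensional subspaces of $E$ whose union is $E$. Its \emph{slices} are the spaces $\rr\oplus\Sigma$ with $\Sigma\in\Sl$. A function $f:\Omega\to A$ on an open subset of $V$ is \emph{$\Sl$-regular} if its restriction to $\Omega\cap M$ is monogenic for every slice $M$.
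\end{definition}

No continuity across different slices is required of $f$.

\begin{example}[$T$-fans]\label{ex:fan}
Given an orthogonal decomposition $E=E_0\oplus E_1\oplus\cdots\oplus E_\tau$, take all spaces $E_0\oplus\rr J_1\oplus\cdots\oplus\rr J_\tau$, where $J_h$ is a unit vector in $E_h$. The regular functions are the $T$-regular functions of~\cite{unified}, with $t_h=\dim(E_0\oplus\cdots\oplus E_h)$. One-dimensional blocks can be absorbed into $E_0$, so we always assume $\dim E_h\geq2$ for $h\geq1$.
\end{example}

\subsection{Rich slicings}

Constants are regular for every slicing. To measure how many more regular functions there are, we count the slice-preserving polynomial ones through their potentials.

\begin{definition}
A real polynomial $u$ on $V$ is a \emph{potential} of $\Sl$ if there is a polynomial map $v_u:V\to V$ such that, for every slice $M$, the restriction $u|_M$ is harmonic and has gradient $v_u|_M$. We denote the space of potentials by $\U$.
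\end{definition}

\begin{remark}
If $u\in\U$, then $f=v_u^c$ is an $\Sl$-regular polynomial that maps each slice into itself. When $V$ is the paravector space of $C\ell(0,n)$, every slice-preserving $\Sl$-regular polynomial has this form, because for $f:M\to M$ the equation $\debar_Mf=0$ says that $f^c$ is curl-free and divergence-free. For $r=1<n$, these are the polynomials $\sum_kx^ka_k$ with real coefficients. Potentials make the count independent of the algebra $A$.
\end{remark}

For a slice $M$, set
\[h_M(k):=\dim\{u|_M:\ u\in\U,\ \deg u\leq k\}\,.\]
A harmonic polynomial on $M$ is freely determined by its Cauchy data on $x_0=0$. Therefore
\[h_M(k)\leq H(k):=\binom{k+r}{r}+\binom{k+r-1}{r}\sim\frac{2k^r}{r!}\,.\]

\begin{definition}
A slicing of rank $r$ is \emph{rich} if $h_M(k)/k^{r-1}$ is unbounded for every slice $M$.
\end{definition}

\section{Isoparametric slicings}\label{sec:iso}

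\subsection{Isoparametric submanifolds}

A connected submanifold of $E$ is \emph{isoparametric} if its normal bundle is flat and its principal curvatures along each local parallel normal field are constant~\cite{terng85}. We allow single points, and we do not require the submanifold to span $E$.

\begin{definition}
A slicing is \emph{isoparametric} if it is the set $\Sl_N$ of normal spaces of a compact isoparametric submanifold $N$ lying in a sphere centered at $0$.
\end{definition}

The set $\Sl_N$ is indeed a slicing: a vector $y\in E$ is normal to $N$ at any maximum point of $\langle\cdot,y\rangle$ on $N$. Fix $a\in N$ and let $\Sigma$ be the normal space at $a$. We recall the following results of Terng~\cite{terng85} and Hsiang, Palais and Terng~\cite{hpt}; see also~\cite[Chapter 6]{pt}.

\begin{theorem}\label{thm:facts}
$N$ is real analytic and its normal holonomy is trivial. Let $\psi_p$ denote the parallel transport from $\Sigma$ to the normal space at $p\in N$, so that $\psi_pa=p$.
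\begin{enumerate}
\item There are a finite set $R\subset\Sigma$ of pairwise nonparallel unit vectors and an orthogonal splitting $TN=\bigoplus_{\alpha\in R}\E_\alpha$ such that
\begin{equation}\label{eq:transport}
\partial_X(\psi_px)=\frac{\langle\alpha,x\rangle}{\langle\alpha,a\rangle}\,X\qquad(X\in\E_\alpha(p),\ x\in\Sigma)\,.
\end{equation}
The reflections $s_\alpha$ in the \emph{walls} $\alpha^\perp$ generate a finite group $W$. It permutes the walls and preserves the multiplicities $m_\alpha:=\operatorname{rank}\E_\alpha\geq1$.
\item $\E_\alpha$ is integrable and its leaf $S_\alpha(p)$ through $p$ is a round sphere. As $q$ runs through $S_\alpha(p)$, the restriction of $\psi_q$ to $\alpha^\perp$ is constant and $\psi_q\alpha$ runs through the unit sphere of $\E_\alpha(p)\oplus\rr\psi_p\alpha$.
\item The formula $pw:=\psi_p(wa)$ defines a right action of $W$ on $N$, with $\psi_{pw}=\psi_p\circ w$. If $\psi_px=\psi_qy$, then $y\in Wx$.
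\item If $\psi_px=\psi_qx$, there is a chain $p=q_0,\ldots,q_\ell=q$ with $q_i\in S_{\alpha_i}(q_{i-1})$ and $\langle\alpha_i,x\rangle=0$. In particular, taking $x=0$, any two points of $N$ are joined by a chain.
\item For every $W$-invariant polynomial $g$ on $\Sigma$, the function $\psi_px\mapsto g(x)$ is a polynomial on $E$.
\end{enumerate}
\end{theorem}

Property 4 expresses the connectedness of the fibers of $p\mapsto\psi_px$, which is part of the Slice Theorem. We extend $\psi_p$ and $W$ to $M=\rr\oplus\Sigma$ by letting them fix $\rr$. We shall also use the following extension theorem.

\begin{theorem}[\cite{terng87}, with~\cite{terng85}]\label{thm:extension}
Every sufficiently small open piece of an isoparametric submanifold of $E$ is open in a complete one. The latter is closed in $E$ and real analytic.
\end{theorem}

\begin{proposition}\label{prop:sufficient}
Every $W$-invariant harmonic polynomial on $M$ is the restriction of a potential of $\Sl_N$. Those of degree at most $k$ form a space of dimension $\sim H(k)/|W|$. In particular, $\Sl_N$ is rich.
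\end{proposition}

\begin{proof}
By property 5, such a polynomial extends to a polynomial $u$ on $V$ with $u(\psi_px)$ independent of $p$. By~\eqref{eq:transport}, $\nabla u(\psi_px)$ lies in $\psi_pM$ when $x$ is on no wall, hence for all $x$ by continuity. So $u$ is a potential, with $v_u=\nabla u$. A harmonic polynomial is $W$-invariant exactly when its Cauchy data on $\Sigma$ are. By Molien's formula, the invariants of degree at most $k$ on $\Sigma$ form a space of dimension $\sim k^r/(r!\,|W|)$.
\end{proof}

\subsection{Examples}

\begin{example}[$T$-fans]
The slicing of Example~\ref{ex:fan} is isoparametric. Here $N$ is the product of the unit spheres of $E_1,\ldots,E_\tau$, which is the $T$-torus of~\cite{unified}, and $W=\zz_2^\tau$.
\end{example}

\begin{example}[Symmetric spaces]\label{ex:symmetric}
Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a noncompact simple real Lie algebra, and identify $E$ isometrically with $\mathfrak p$. The principal orbits of the isotropy group are isoparametric, and their normal spaces are the maximal abelian subspaces of $\mathfrak p$~\cite{pt}. The group $W$ is the restricted Weyl group. The two smallest cases of rank at least $2$ follow.
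\begin{itemize}
\item[(a)] $E\cong\rr^5$ consists of the traceless symmetric $3\times3$ matrices. Each $\Sigma$ consists of those that are diagonal in a given orthonormal frame, and $W=S_3$. The polynomial $\operatorname{tr}X^3$ is a potential, so the traceless part of the matrix square $X^2$ is a regular function.
\item[(b)] $E\cong\rr^6$ consists of the real $3\times2$ matrices. Each $\Sigma$ consists of those that are diagonal in a given pair of orthonormal frames, and $W$ is dihedral of order $8$.
\end{itemize}
\end{example}

\begin{example}[Clifford systems]\label{ex:fkm}
Let $L_0,\ldots,L_m$ be anticommuting symmetric involutions of $E=\rr^{2l}$, with $m\geq1$ and $l\geq m+2$. The regular levels of $\sum_i\langle L_ix,x\rangle^2$ in the unit sphere are isoparametric, and most of them are not homogeneous~\cite{fkm}. The slicing consists of the planes spanned by $x$ and $\sum_i\langle L_ix,x\rangle L_ix$, for $x$ in such a level.
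\end{example}

\section{Classification of rich slicings}\label{sec:classification}

We shall need two lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{lem:jets}
Let $Y\subseteq\cc^s$ be an irreducible algebraic variety of dimension $r\geq1$. Let $\mathcal V$ be a real vector space of polynomials such that $\dim\{u|_Y:u\in\mathcal V,\ \deg u\leq k\}$ is not $O(k^{r-1})$. Then no nonzero holomorphic linear differential operator on an open subset of the smooth part of $Y$ annihilates all the $u|_Y$. Moreover, at each point of a dense open subset of $Y$, the $2$-jets of the $u|_Y$ span over $\cc$ the space of all $2$-jets on $Y$.
\end{lemma}

\begin{lemma}\label{lem:divisors}
Let $q$ be an irreducible homogeneous complex polynomial on a Euclidean space, and let $u$ be a complex harmonic polynomial.
\begin{enumerate}
\item If $q\nmid\langle\nabla q,\nabla q\rangle$ and $q^2\mid u$, then $u=0$.
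\item If $q\mid\langle\nabla q,\nabla q\rangle$, $q\mid u$ and $u$ is real, then $u=0$.
\end{enumerate}
\end{lemma}

Up to the statement of Theorem~\ref{thm:main}, $\Sl$ denotes a rich slicing of rank $r$.

\subsection{The focal matrix}\label{sub:matrix}

We call a polynomial map $v:V\to V$ \emph{tangent} if $v(M)\subseteq M$ for every slice $M$. Each $v_u$ is tangent. Since slices are linear spaces, $\partial_wv$ is tangent whenever $v$ and $w$ are. Let $E^\circ$ be the open set of those $a\in E$ at which the vectors $v_u(a)$, with $u\in\U$, span a space $M(a)$ of dimension $r+1$.

\begin{lemma}\label{lem:generic}
Every slice meets $E^\circ$. For $a\in E^\circ$, the space $M(a)$ is the only slice containing $a$, and it depends real analytically on $a$.
\end{lemma}

\begin{proof}
Let $M=\rr\oplus\Sigma$ be a slice. The space $\U$ is preserved by $\partial_{x_0}$, and $u|_M$ is determined by $u|_\Sigma$ and $\partial_{x_0}u|_\Sigma$. Hence Lemma~\ref{lem:jets} applies with $Y=\Sigma_\cc$. It yields $r$ potentials whose restrictions to $\Sigma$ have a nonzero Jacobian determinant. This determinant is nonzero at some real point $a$. As $x_0$ is a potential with gradient $1$, we have $a\in E^\circ$. For the second statement, any slice through $a$ contains $M(a)$ and has the same dimension.
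\end{proof}

Fix $a\in E^\circ$ and set $M:=M(a)=\rr\oplus\Sigma$. For $b\in E$ near $a$, the slice $M(b)$ is the graph of a linear map $\xi_b:M\to M^\perp$. We define the \emph{focal matrix} $B(x)\in\operatorname{End}(M^\perp)$ by
\[B(x)\eta:=\frac{d}{ds}\Big|_{s=0}\xi_{a+s\eta}(x)\qquad(x\in M,\ \eta\in M^\perp)\,.\]
It is linear in $x$, with $B(1)=0$. Since $a+s\eta\in M(a+s\eta)$, we have $B(a)=\mathrm{Id}$. The polynomial $\delta:=\det B$ is therefore nonzero and homogeneous of degree $n-r$. Its zero set is the focal locus from the classical theory of congruences of linear spaces.

\begin{lemma}\label{lem:variation}
\begin{enumerate}
\item For every tangent $v$, there is a polynomial map $C_v:M\to\operatorname{End}(M^\perp)$ such that
\begin{equation}\label{eq:key}
B(v(x))=C_v(x)\,B(x)\qquad(x\in M)\,.
\end{equation}
\item For every tangent $v$, each irreducible complex factor $q$ of $\delta$ divides $\langle\nabla q,v\rangle$ on $M$.
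\item For $u\in\U$ and $\eta\in M^\perp$, the polynomial $u_\eta(x):=(\partial_{B(x)\eta}u)(x)$ is harmonic on $M$. Its gradient is the $M$-component of $(\partial_{B(x)\eta}v_u)(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta$, write $\xi=\xi_{a+s\eta}$, and set $\varphi_s:=(\mathrm{Id}+\xi)(\mathrm{Id}+\xi^*\xi)^{-1/2}$. This is a linear isometry $M\to M(a+s\eta)$, whose derivative at $s=0$ is $x\mapsto B(x)\eta$. For $v$ tangent, define $v^s:M\to M$ by $v\circ\varphi_s=\varphi_s\circ v^s$. Differentiation at $s=0$ gives
\begin{equation}\label{eq:variation}
(\partial_{B(x)\eta}v)(x)=B(v(x))\eta+\dot v(x),\qquad\dot v(x)\in M\,.
\end{equation}
The $M^\perp$-component of this equality is~\eqref{eq:key}, where $C_v(x)$ is the compression of the differential $dv_x$ to $M^\perp$.

By~\eqref{eq:key}, $\partial_v\delta=\operatorname{tr}(B(v)\operatorname{adj}B)=\delta\operatorname{tr}C_v$. Write $\delta=q^mg$ with $q\nmid g$. Then $mg\,\partial_vq+q\,\partial_vg=qg\operatorname{tr}C_v$, which proves the second statement.

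Finally, $u\circ\varphi_s$ is harmonic on $M$, with gradient $(v_u)^s$. Its derivative at $s=0$ is $u_\eta$. Thus $u_\eta$ is harmonic with gradient $\dot v_u$, which is the $M$-component in~\eqref{eq:variation}.
\end{proof}

These identities are polynomial in $x$ and linear in $\eta$, so they persist after complexification.

\subsection{Focal hyperplanes}\label{sub:hyperplanes}

\begin{proposition}\label{prop:linear}
Let $q$ be an irreducible complex factor of $\delta$, and let $Y=\{q=0\}\subset M_\cc$. Then the conclusions of Lemma~\ref{lem:jets} hold for $Y$ and $\U$. Moreover, $Y=\alpha^\perp$ for some $\alpha\in\Sigma_\cc$ with $\langle\alpha,\alpha\rangle=1$.
\end{proposition}

\begin{proof}
We first show that a potential $u$ vanishing on $Y$ vanishes on $M$. Write $u|_M=qw$. If $q\mid\langle\nabla q,\nabla q\rangle$, this follows from Lemma~\ref{lem:divisors}(2). Otherwise, Lemma~\ref{lem:variation}(2) gives
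\[0\equiv\langle\nabla q,v_u\rangle\equiv w\,\langle\nabla q,\nabla q\rangle\pmod q\,.\]
Thus $q\mid w$, and Lemma~\ref{lem:divisors}(1) applies. Since restriction from $M$ to $Y$ loses no dimensions and $\Sl$ is rich, the hypothesis of Lemma~\ref{lem:jets} holds.

It follows that $q\nmid\langle\nabla q,\nabla q\rangle$. Otherwise $\nabla q$ would be a nonzero vector field tangent to $Y$, and it would annihilate every $u|_Y$ by Lemma~\ref{lem:variation}(2). So the scalar product is nondegenerate on $T_xY$ for generic $x\in Y$. At such a point, $v_u(x)$ lies in $T_xY$ and is the gradient of $u|_Y$. By Lemma~\ref{lem:jets}, these vectors span $T_xY$ for generic $x$.

Let $v=v_u$ and $v'=v_{u'}$. Differentiating the identity $\langle\nabla q,v\rangle=0$ on $Y$ along $v'$, we obtain
\[\operatorname{Hess}q\,(v,v')=-\langle\nabla q,\partial_{v'}v\rangle=0\quad\text{on }Y,\]
because $\partial_{v'}v$ is tangent. Thus the second fundamental form of $Y$ vanishes on a nonempty open set. Being an irreducible cone, $Y$ is a linear hyperplane. We have seen that it is nondegenerate, and it contains $1$ because $\delta$ does not depend on $x_0$.
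\end{proof}

We may therefore write $\delta=c\prod_j\lambda_j^{m_j}$, where the forms $\lambda_j=\langle\alpha_j,\cdot\rangle$ are pairwise nonproportional, $\langle\alpha_j,\alpha_j\rangle=1$, $\lambda_j(a)\neq0$ and $\sum_jm_j=n-r$.

\begin{proposition}\label{prop:diagonal}
There is a decomposition $M^\perp_\cc=\bigoplus_j\E_j$ such that
\[B(x)\eta=\frac{\lambda_j(x)}{\lambda_j(a)}\,\eta\qquad(\eta\in\E_j,\ x\in M_\cc)\,.\]
\end{proposition}

\begin{proof}
Define $\E_j$ by the displayed condition. These are joint eigenspaces for distinct characters, so their sum is direct. It suffices to prove that $\dim\E_j\geq m_j$. We drop the index $j$.

Let $e_1,\ldots,e_r$ be an orthonormal basis of $Y=\alpha^\perp\subset M_\cc$. By Lemma~\ref{lem:variation}(2), $\partial_\alpha u=\lambda g_u$ on $M_\cc$ for some polynomial $g_u$. Thus
\[v_u=\sum_{i=1}^r(\partial_{e_i}u)\,e_i+g_u\,\lambda\alpha\,.\]
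On $Y$, harmonicity gives $g_u=\partial_\alpha^2u=-\sum_i\partial_{e_i}^2u$. As the $2$-jets of the $u|_Y$ span all $2$-jets at a generic point of $Y$, the vectors $(\partial_{e_1}u,\ldots,\partial_{e_r}u,g_u)$ span $\cc^{r+1}$ there. Choose $u_0,\ldots,u_r\in\U$ for which the determinant $\Theta$ of these vectors is not divisible by $\lambda$.

By Cramer's rule, the fields $\Theta e_i$ and $\Theta\lambda\alpha$ are combinations of the $v_{u_l}$ with polynomial coefficients. So $\Theta\lambda\,a=\sum_lc_l\,v_{u_l}$ for some polynomials $c_l$. We apply $B$, and use $B(a)=\mathrm{Id}$ and~\eqref{eq:key}, to find
\[\Theta(x)\,\lambda(x)\,\mathrm{Id}=\Big(\sum_lc_l(x)\,C_{v_{u_l}}(x)\Big)B(x)\,.\]
Hence the entries of $\lambda B^{-1}$ lie in the localization of the polynomial ring at $(\lambda)$. Over this discrete valuation ring, the diagonal entries of the Smith normal form of $B$ are therefore $1$ or $\lambda$. Exactly $m$ of them equal $\lambda$, because $\delta$ vanishes to order $m$ along $Y$. Consequently, $\dim\ker B(x)\geq m$ for all $x\in Y$.

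Choose $x\in Y$ at which the $v_u(x)$ span $Y$, and let $\eta\in\ker B(x)$. By~\eqref{eq:key}, $B(y)\eta=0$ for all $y\in Y$. Since also $B(a)\eta=\eta$, we conclude that $\eta\in\E_j$.
\end{proof}

\begin{proposition}\label{prop:gradient}
For all $u\in\U$ we have $v_u=\nabla u$ on $V$. Moreover,
\begin{equation}\label{eq:hessian}
(\partial_\eta\nabla u)(a)=B(\nabla u(a))\,\eta\qquad(\eta\in M^\perp)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta\in\E_j$. By Lemma~\ref{lem:variation}(3) and Proposition~\ref{prop:diagonal}, the polynomial
\[u_\eta=\frac{\lambda_j}{\lambda_j(a)}\,\partial_\eta u\]
is harmonic on $M$, and its gradient is divisible by $\lambda_j$. Hence $\lambda_j^2\mid u_\eta$, and $u_\eta=0$ by Lemma~\ref{lem:divisors}(1). As the $\E_j$ span $M^\perp_\cc$, both $u_\eta$ and $\partial_\eta u$ vanish on $M$ for every $\eta\in M^\perp$. So $\nabla u=v_u$ on $M$, which by Lemma~\ref{lem:generic} is an arbitrary slice. Finally, $\dot v_u=\nabla u_\eta=0$, so~\eqref{eq:variation} at $x=a$ reads as~\eqref{eq:hessian}.
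\end{proof}

\subsection{The classification}\label{sub:list}

\begin{theorem}[Classification]\label{thm:main}
A slicing is rich if, and only if, it is isoparametric. In this case, the restrictions of the potentials to a slice $M$ are exactly the $W$-invariant harmonic polynomials, and
\[\lim_{k\to\infty}\frac{h_M(k)}{H(k)}=\frac1{|W|}\,.\]
\end{theorem}

\begin{proof}
Isoparametric slicings are rich by Proposition~\ref{prop:sufficient}. Conversely, let $\Sl$ be rich. If $r=n$, we take $N$ to be a point, so assume $r<n$. We keep the previous notation. Choose potentials whose restrictions $g_1,\ldots,g_r$ to $E$ have independent gradients at $a$. Let $N_0\subset E^\circ$ be a small connected neighborhood of $a$ in their common level set.

By Proposition~\ref{prop:gradient}, the normal space of $N_0$ at $p$ is $\Sigma_p:=M(p)\cap E$. Let $B_p$ be the focal matrix with base point $p$. Formula~\eqref{eq:hessian}, applied at $p$, shows that the normal fields $\nabla g_i$ are parallel. It also shows that the shape operator in the direction $y\in\Sigma_p$ is $-B_p(y)$. In particular, the normal bundle of $N_0$ is flat. Let $\psi_p:M\to M(p)$ be the parallel transport, extended by the identity on $\rr$. The position vector is a parallel normal field, so $\psi_pa=p$ and $N_0$ lies in a sphere centered at $0$.

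For $x\in M$, the derivatives of $p\mapsto\psi_px$ are orthogonal to $M(p)$, while $\nabla u(\psi_px)\in M(p)$ for all $u\in\U$. Hence
\begin{equation}\label{eq:invariance}
u(\psi_px)=u(x)\qquad(u\in\U,\ x\in M,\ p\in N_0)\,.
\end{equation}

We now show that the principal curvatures are constant. Let $\mathcal J\not\equiv0$ be the Jacobian determinant of $g_1,\ldots,g_r$ on $\Sigma$. By Proposition~\ref{prop:linear}, $\delta_p(y):=\det B_p(\psi_py)$ is a product of $n-r$ linear forms on $\Sigma$. By~\eqref{eq:invariance} and Lemma~\ref{lem:variation}(2), the $r$ gradients $\nabla g_i$ are tangent to the kernel of each of these forms, so each form divides $\mathcal J$. Since $\delta_p(a)=1$, only finitely many polynomials $\delta_p$ can occur. By continuity, $\delta_p$ is independent of $p$. The characteristic polynomial of the shape operator in the direction $\psi_py$ is $t\mapsto\delta_p(ta+y)$. Thus $N_0$ is isoparametric.

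After shrinking $N_0$, Theorem~\ref{thm:extension} extends it to a closed analytic isoparametric submanifold $N$. By analyticity, $N$ lies in the same sphere, so it is compact, and~\eqref{eq:invariance} holds for all $p\in N$. As in the proof of Proposition~\ref{prop:sufficient}, each $\nabla u$ then maps every slice of $\Sl_N$ into itself.

Take any slice $M(b)$ of $\Sl$, with $b\in E^\circ$, and a slice $M'$ of $\Sl_N$ through $b$. The vectors $\nabla u(b)$ span $M(b)$ and lie in $M'$, so $M(b)=M'$. Hence $\Sl\subseteq\Sl_N$. By Theorem~\ref{thm:facts}(3), a point $p\in N$ belongs to only one member of $\Sl_N$, namely the normal space at $p$. As $\Sl$ covers $E$, we conclude that $\Sl=\Sl_N$.

Finally, \eqref{eq:invariance} with $p=aw$ shows that $u|_M$ is $W$-invariant. The remaining statements follow from Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{remark}
The exponent $r-1$ in the definition of richness is sharp for $r\geq2$. Let $E=E_0\oplus E_1$, with $\dim E_0=r-2$ and $\dim E_1\geq3$, and take all spaces $E_0\oplus\Pi$ with $\Pi$ a plane in $E_1$. This slicing is not isoparametric, because each point lies on infinitely many slices. Yet every polynomial on $\rr\oplus E_0$ extends to a potential of the same degree that is radial in $E_1$. So $h_M(k)\geq\binom{k+r-1}{r-1}$.
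\end{remark}

A compact isoparametric submanifold is a product of irreducible ones, according to the irreducible factors of $W$~\cite{terng85}. Those of codimension $1$ are spheres. Those of codimension at least $3$ arise from Example~\ref{ex:symmetric}, by Thorbergsson's theorem~\cite{thorbergsson}. Those of codimension $2$ are hypersurfaces in spheres with $g=3,4$ or $6$ principal curvatures, and they arise from Example~\ref{ex:symmetric} or Example~\ref{ex:fkm}. This last result is the work of many authors, from Cartan and M\"unzner to Miyaoka and Chi; see~\cite{chi} and the survey~\cite{cr}. Theorem~\ref{thm:main} therefore gives an explicit list.

\begin{corollary}\label{cor:list}
The rich slicings are exactly the families $\{E_0\oplus\Sigma_1\oplus\cdots\oplus\Sigma_s:\Sigma_i\in\Sl_i\}$, where $E=E_0\oplus\cdots\oplus E_s$ is an orthogonal decomposition and each $\Sl_i$ is one of the following slicings of $E_i$:
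\begin{enumerate}
\item the set of all lines, with $\dim E_i\geq2$;
\item a slicing from Example~\ref{ex:symmetric}, of rank at least $2$;
\item a slicing from Example~\ref{ex:fkm}.
\end{enumerate}
Such a slicing comes from a $T$-fan if, and only if, $W$ is abelian.
\end{corollary}

\begin{corollary}[Quaternions and octonions]
For $n\leq4$, and in particular for $V=\hh$, every rich slicing comes from a $T$-fan. This fails for every $n\geq5$. For $V=\oo$, there are exactly $18$ rich slicings up to isometries of $E$, and $3$ of them do not come from $T$-fans.
\end{corollary}

\begin{proof}
An irreducible factor of rank $\rho$ has dimension $\rho+\sum m_\alpha$, which is at least $9$ if $\rho\geq3$. For $\rho=2$, the dimension is $2+3m$ if $g=3$, it is $2+2(m_1+m_2)$ if $g=4$, and it is at least $8$ if $g=6$. In dimension at most $7$, the only factors of rank at least $2$ in the list are thus (a) and (b) of Example~\ref{ex:symmetric}. For $n=7$, the $T$-fans correspond to the $15$ partitions of $7$. The other slicings are (a) with $\dim E_0=2$, (a) together with the lines of a plane, and (b) with $\dim E_0=1$. Their groups have orders $6$, $12$ and $8$.
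\end{proof}

\section{Stem functions and representation formula}\label{sec:theory}

In this section $\Sl=\Sl_N$ is isoparametric, and we use the notation of Theorem~\ref{thm:facts}. The \emph{mirror} is the subspace of $M$ fixed by $W$. By~\eqref{eq:transport}, every $\psi_p$ fixes it pointwise. For a $W$-invariant open set $D\subseteq M$, we define
\[\Omega_D:=\{\psi_px:\ p\in N,\ x\in D\}\,.\]
The map $N\times M\to V$, $(p,x)\mapsto\psi_px$, is proper and surjective, and the preimage of $\Omega_D$ is $N\times D$. Hence $\Omega_D$ is open and $N\times D\to\Omega_D$ is a quotient map. Balls centered on the mirror are sets of this form.

\subsection{Stem functions}\label{sub:stem}

\begin{definition}
The \emph{stem module} $P$ consists of the functions $\Phi:N\to A$ with the following property: on each sphere $S_\alpha(p)$, we have $\Phi(q)=b+(\psi_q\alpha)\,c$ for some $b,c\in A$.
\end{definition}

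Set $I=\psi_p\alpha$ and $J=\psi_q\alpha$. The antipode of $p$ in $S_\alpha(p)$ is $ps_\alpha$, so this property is equivalent to
\begin{equation}\label{eq:twopoint}
\Phi(q)=\tfrac12(1-JI)\,\Phi(p)+\tfrac12(1+JI)\,\Phi(ps_\alpha)\qquad(q\in S_\alpha(p))\,.
\end{equation}
Given any $p,q\in N$, choose a chain $p=q_0,\ldots,q_\ell=q$ with $q_i\in S_{\alpha_i}(q_{i-1})$. For $\epsilon\in\{0,1\}$, set
\[c_i(\epsilon):=\tfrac12\big(1-(-1)^\epsilon(\psi_{q_i}\alpha_i)(\psi_{q_{i-1}}\alpha_i)\big)\in C\ell(E)\,,\]
and define
\begin{equation}\label{eq:gamma}
\gamma_w(q,p):=\sum_{s_{\alpha_1}^{\epsilon_1}\cdots s_{\alpha_\ell}^{\epsilon_\ell}=w}c_\ell(\epsilon_\ell)\cdots c_1(\epsilon_1)\qquad(w\in W)\,.
\end{equation}
These coefficients may depend on the chain. Any choice will do in what follows.

\begin{lemma}\label{lem:stem}
\begin{enumerate}
\item $P$ is preserved by the operations $(w\Phi)(p):=\Phi(pw)$ for $w\in W$ and $(y\Phi)(p):=(\psi_py)\Phi(p)$ for $y\in\Sigma$. They make $P$ a $W$-module and a $C\ell(\Sigma)$-module, with $w(y\Phi)=(wy)(w\Phi)$.
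\item Every $\Phi\in P$ is real analytic and satisfies $\Phi(q)=\sum_{w\in W}\gamma_w(q,p)\,\Phi(pw)$.
\item If $\tau$ is the dimension of the span $\Sigma'$ of $R$, then $2^\tau\dim A\leq\dim P\leq|W|\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\beta\in R$ satisfy $w\beta=\pm\alpha$. As $q$ runs through $S_\alpha(p)$, the map $\psi_{qw}=\psi_qw$ is constant on $\beta^\perp$. By~\eqref{eq:transport}, $qw$ stays in $S_\beta(pw)$, and $\psi_{qw}\beta=\pm\psi_q\alpha$. Thus $w\Phi\in P$. Next, write $y=y'+t\alpha$ with $y'\perp\alpha$. On $S_\alpha(p)$, the vector $Y=\psi_qy'$ is constant and anticommutes with $J=\psi_q\alpha$. Hence
\[(Y+tJ)(b+Jc)=(Yb-tc)+J(tb-Yc)\,,\]
and $y\Phi\in P$. The relations follow from the definitions.

2. The formula follows by applying~\eqref{eq:twopoint} to the functions $w\Phi$ along the chain. Near $p$, take an analytic frame adapted to $\bigoplus\E_\alpha$. Following the flows of its fields one after another gives an analytic chart, along with chains that depend analytically on their endpoint. So $\Phi$ is analytic.

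3. The upper bound follows from statement 2. Constants belong to $P$, so multiplication gives a map $C\ell(\Sigma')\otimes A\to P$. Its kernel is stable under $W$ and $\Sigma'$. It is therefore stable under each operator $\frac12\alpha(s_\alpha-1)$, which acts on $C\ell(\Sigma')$ as the contraction with $\alpha$. A nonzero kernel would thus contain an element $1\otimes b\neq0$, which is absurd.
\end{proof}

\begin{definition}
A \emph{stem function} on a $W$-invariant open set $D\subseteq M$ is a map $F:D\to P$ with $F(wx)=wF(x)$ for all $w\in W$. It \emph{induces} the function $\I(F):\Omega_D\to A$ given by $\I(F)(\psi_px):=F(x)(p)$.
\end{definition}

\begin{lemma}
The function $\I(F)$ is well defined, and it is continuous if $F$ is.
\end{lemma}

\begin{proof}
Suppose $\psi_px=\psi_qy$. Then $y=wx$ for some $w\in W$, and we have $\psi_qy=\psi_{qw}x$ and $F(y)(q)=F(x)(qw)$. So we may assume $y=x$. By Theorem~\ref{thm:facts}(4), $p$ and $q$ are joined by spheres $S_\alpha$ with $s_\alpha x=x$. For such $\alpha$ we have $s_\alpha F(x)=F(x)$, so $F(x)$ is constant on these spheres by~\eqref{eq:twopoint}. Continuity follows because $N\times D\to\Omega_D$ is a quotient map.
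\end{proof}

\begin{remark}
For a $T$-fan, $|W|=2^\tau$ and the bounds in Lemma~\ref{lem:stem} coincide. Then $P=C\ell(\Sigma')\otimes A$, and we recover the $T$-stem functions of~\cite{unified}. In general, stem functions with values in $C\ell(\Sigma')\otimes A$ correspond to $W$-invariant differential forms, studied by Solomon~\cite{solomon}. We do not determine here when $P$ is larger, and the results below do not depend on this.
\end{remark}

\subsection{Representation formula}\label{sub:representation}

\begin{theorem}[Representation Formula]\label{thm:representation}
Let $D\subseteq M$ be a connected $W$-invariant open set. Then $\I$ is a linear isomorphism from the monogenic stem functions on $D$ onto the $\Sl$-regular functions on $\Omega_D$. Every $\Sl$-regular $f:\Omega_D\to A$ satisfies
\begin{equation}\label{eq:representation}
f(\psi_qx)=\sum_{w\in W}\gamma_w(q,p)\,f(\psi_pwx)\qquad(x\in D,\ p,q\in N)\,.
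\end{equation}
\end{theorem}

\begin{proof}
By the definition of the action of $\Sigma$ on $P$, a stem function $F$ is monogenic exactly when $\I(F)$ is monogenic on every slice. The map $\I$ is clearly injective.

Let $f$ be $\Sl$-regular and set $F(x)(p):=f(\psi_px)$. Then $F(wx)(p)=F(x)(pw)$, so we only need to show that $F(x)\in P$. Fix $q\in S_\alpha(p)$, with $I=\psi_p\alpha$ and $J=\psi_q\alpha$. Define a function $g$ on $\psi_qD$ by
\[g(\psi_qx):=\tfrac12(1-JI)\,f(\psi_px)+\tfrac12(1+JI)\,f(\psi_ps_\alpha x)\,.\]
The elements of $\psi_p(\alpha^\perp)=\psi_q(\alpha^\perp)$ commute with $JI$. Moreover,
\[J(1-JI)=(1-JI)I,\qquad J(1+JI)=-(1+JI)I\,.\]
The minus sign is compensated by the one produced when $\partial_\alpha$ acts on $f(\psi_ps_\alpha x)$. Hence
\[(\debar_{\psi_qM}\,g)(\psi_qx)=\tfrac12(1-JI)(\debar_{\psi_pM}f)(\psi_px)+\tfrac12(1+JI)(\debar_{\psi_pM}f)(\psi_ps_\alpha x)=0\,.\]
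The set $D$ is connected and $s_\alpha$-invariant, so it meets the hyperplane $\alpha^\perp$. The monogenic functions $g$ and $f$ agree on $\psi_q(D\cap\alpha^\perp)$, hence throughout $\psi_qD$. This proves~\eqref{eq:twopoint} for $\Phi=F(x)$. Formula~\eqref{eq:representation} now follows from Lemma~\ref{lem:stem}(2).
\end{proof}

The step across a single wall is the argument used for slice-regular functions in~\cite{cgss}, for partial-slice functions in~\cite{xs,hsx}, and for $W=\zz_2^\tau$ in~\cite{unified}. For a $T$-fan, a chain with one step in each block turns~\eqref{eq:gamma} into the coefficients $\gamma_H$ of~\cite{unified}.

\subsection{Analyticity, integral formula and series expansion}\label{sub:analytic}

\begin{theorem}\label{thm:analytic}
If $F$ is a real analytic stem function on $D$, then $\I(F)$ is real analytic on $\Omega_D$. Moreover, $\debar_V\I(F)=\I(\Du F)$, where
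\[\Du F(x):=\debar_MF(x)+\sum_{\alpha\in R}\frac{m_\alpha}2\,\alpha\,\frac{F(x)-F(s_\alpha x)}{\langle\alpha,x\rangle}\,.\]
In particular, if $D$ is connected, every $\Sl$-regular function on $\Omega_D$ is real analytic.
\end{theorem}

Here $\Du$ is the Cauchy--Riemann operator built from the Dunkl operators~\cite{dunkl} of $W$, with multiplicities $m_\alpha/2$. It acts on a single slice, whereas the operators in~\cite{bdl,bp} act on all of $V$.

\begin{proof}
By Lemma~\ref{lem:stem}(1) and the invariance of the multiplicities, $\Du F$ is again a real analytic stem function. Set $f=\I(F)$, and let $Z$ be the set of points $\psi_px$ with $x$ on a wall. Outside $Z$, the map $(p,x)\mapsto\psi_px$ is a local diffeomorphism by~\eqref{eq:transport}, so $f$ is smooth there.

Let $x$ be on no wall, and write $F(x)(q)=b+(\psi_q\alpha)c$ on $S_\alpha(p)$. Then
\[c=-\tfrac12\,(\psi_p\alpha)\big(F(x)-F(s_\alpha x)\big)(p)\,.\]
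For a unit vector $X\in\E_\alpha(p)$, formula~\eqref{eq:transport} gives $(\partial_Xf)(\psi_px)=Xc/\langle\alpha,x\rangle$, whence $X\partial_Xf=-c/\langle\alpha,x\rangle$. Summing over orthonormal bases of the $\E_\alpha(p)$ and adding the derivatives along the slice, we obtain $\debar_Vf=\I(\Du F)$ outside $Z$.

For $x\in\alpha^\perp$, the point $\psi_px$ is constant along the spheres $S_\alpha$. So bounded parts of $Z$ are covered by finitely many Lipschitz images of cubes of dimension $n-m_\alpha\leq\dim V-2$. Their $\varepsilon$-neighborhoods have volume $O(\varepsilon^2)$. As $f$ and $\I(\Du F)$ are continuous, cutoff functions with gradient $O(1/\varepsilon)$ show that $\debar_Vf=\I(\Du F)$ in the sense of distributions on $\Omega_D$. Now $\Delta=(2\partial_{x_0}-\debar_V)\debar_V$, so iteration gives
\[\Delta^jf=\I(L^jF),\qquad L:=(2\partial_{x_0}-\Du)\Du\,.\]

We now estimate $L^jF$, using the supremum norm on $P$. Let $Q\subset D$ be compact and $W$-invariant, and let $Q_\rho$ be its open $\rho$-neighborhood in $M_\cc$. For some $\rho_0>0$, $F$ extends to a bounded holomorphic function on $Q_{\rho_0}$. If $G$ is holomorphic with $\Vert G\Vert\leq1$ on $Q_{\rho+\varepsilon}$, then
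\[\Big\Vert\frac{G(z)-G(s_\alpha z)}{\langle\alpha,z\rangle}\Big\Vert\leq\frac6\varepsilon\qquad(z\in Q_\rho)\,.\]
This is clear when $|\langle\alpha,z\rangle|\geq\varepsilon/3$. Otherwise, it follows from the maximum principle on the disc $\{z+t\alpha:|t|\leq2\varepsilon/3\}$. Together with Cauchy's estimates, this bounds $\Du G$ and $\partial_{x_0}G$ on $Q_\rho$ by a constant times $1/\varepsilon$. Applying this $2j$ times, with $\varepsilon=\rho_0/(4j)$, we find
\[\sup_Q\Vert L^jF\Vert\leq C^{j+1}(2j)!\,.\]
Thus the $\Delta^jf$ obey bounds of the same form on compact subsets of $\Omega_D$. Elliptic regularity shows that $f$ is smooth. By the theorem of Kotake and Narasimhan~\cite{kn}, a smooth function satisfying $\Vert\Delta^jf\Vert_{L^2}\leq C^{j+1}(2j)!$ for all $j$, on each compact set, is real analytic.
\end{proof}

\begin{corollary}[Cauchy Formula]
Let $D$ be connected and let $f$ be $\Sl$-regular on $\Omega_D$. Let $G$ be a bounded $W$-invariant $C^1$ domain with $\overline G\subset D$. Then
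\[f(\psi_qx)=\int_{\partial G}\Big(\sum_{w\in W}\gamma_w(q,a)\,K(y-wx)\Big)\nu(y)\,f(y)\,d\sigma_y\qquad(x\in G,\ q\in N)\,.\]
\end{corollary}

\begin{proof}
Insert~\eqref{eq:cauchy} into~\eqref{eq:representation}, with $p=a$.
\end{proof}

\begin{corollary}[Series expansion]
An $\Sl$-regular function on an open ball centered at a point $o$ of the mirror is the sum of a series $\sum_kf_k(x-o)$, where $f_k$ is a $k$-homogeneous $\Sl$-regular polynomial. The series converges normally in the whole ball.
\end{corollary}

\begin{proof}
We may translate $o$ to $0$. The stem function $F$ is harmonic on a ball in $M$, so its expansion $\sum_kF_k$ into homogeneous polynomials converges normally there. Each $F_k$ is a monogenic stem function. The function $f_k=\I(F_k)$ is homogeneous and real analytic at $0$, hence a polynomial. Finally, $\I$ preserves supremum norms on balls centered at $0$.
\end{proof}

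\begin{corollary}[Identity Principle and Maximum Modulus Principle]
Let $\Omega$ be a domain in $V$ that meets the mirror and whose intersection with each slice is connected. Let $f$ be $\Sl$-regular on $\Omega$.
\begin{enumerate}
\item If $f$ vanishes on a nonempty open piece of a hyperplane in one slice, then $f\equiv0$.
\item If a Euclidean norm of $f$ attains a global maximum in $\Omega$, then $f$ is constant.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $f$ vanishes on that slice. By~\eqref{eq:representation}, it vanishes on a ball centered on the mirror. This ball meets every slice in a nonempty open set, so $f\equiv0$. In the second case, $f$ is harmonic on a slice through the maximum point, hence constant on it. The first statement then applies to the difference between $f$ and this constant.
\end{proof}

Theorem~\ref{thm:main} measures a theory by its potentials. We leave open whether richness can be replaced by the analogous growth condition on all $\Sl$-regular polynomials, combined with the Identity Principle.

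\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:jets}]
Suppose that a nonzero operator $\Lambda$ of order $m$ annihilates all the $u|_Y$. If $m=0$, they all vanish, contrary to the hypothesis. If $m\geq1$, choose a smooth point $y\in Y$ and an affine function $\ell$, with $\ell(y)=0$, such that the principal symbol of $\Lambda$ at $y$ does not vanish on $d\ell|_{T_yY}$. Let $\mathfrak a$ be the ideal generated by $\ell^m$ and by the ideal of $Y$.

If $u\in\mathcal V\cap\mathfrak a$, then $u|_Y$ has zero Cauchy data on the noncharacteristic hypersurface $\ell=0$. By uniqueness in the Cauchy--Kovalevskaya theorem, $u|_Y$ vanishes near $y$, hence on the irreducible variety $Y$. The dimension in the statement is therefore at most the real dimension of the space of polynomials of degree at most $k$ modulo $\mathfrak a$. The zero set of $\mathfrak a$ has dimension $r-1$, so this is $O(k^{r-1})$, a contradiction.

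The span of the $2$-jets has maximal dimension on a dense open subset of the smooth part of $Y$, and it forms a holomorphic subbundle of the jet bundle there. If this subbundle were proper, a nonzero local section of its annihilator would be an operator $\Lambda$ as above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:divisors}]
1. If $u\neq0$, write $u=q^jw$ with $j\geq2$ and $q\nmid w$. Then
\[0=\Delta u\equiv j(j-1)\,q^{j-2}\,w\,\langle\nabla q,\nabla q\rangle\pmod{q^{j-1}}\,,\]
which is impossible because $q$ is prime.

2. We first find a nonconstant real homogeneous divisor $Q$ of $u$ that does not change sign. If $q$ is not proportional to a real polynomial, we take $Q=q\overline q$. Otherwise, we may assume that $q$ is real, and we take $Q=q$. The hypothesis forces $\nabla q=0$ at every real zero of $q$. An irreducible real polynomial that changes sign has a real zero with nonzero gradient~\cite[Theorem 4.5.1]{bcr}, so $q$ does not change sign.

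We conclude with the argument of Brelot and Choquet~\cite{bc}. Passing to homogeneous components, we may assume that $u=Qw$ is homogeneous. On the unit sphere, $u$ is orthogonal to every polynomial of lower degree. Thus $\int Qw^2=\int uw=0$, whence $w=0$.
\end{proof}

\end{document}
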